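# Doubling the rate in the strong invariance principle for the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Khoshnevisan and Mueller coupled the $\alpha$-stable stochastic heat equation with interacting diffusions on $\varepsilon\mathbb Z$ at every rate below $(\alpha-1)/2$. We construct a coupling that achieves every rate below $\min(a,\alpha-1)$, where $a$ is the order of consistency of the random walk. This rate holds for spatial averages, uniformly in time, and it holds pointwise after a fixed linear filter. The diffusion coefficient is only assumed Lipschitz and may vanish. We also prove that no coupling gives a larger exponent in general. For the usual heat equation, the order rises from $1/2$ to almost $1$.

## 1. Introduction

### Setting

Fix $\alpha\in(1,2]$, $\nu>0$ and a Lipschitz function $\sigma:\mathbb R\to\mathbb R$. Let $\dot W$ be space-time white noise, let $\mathcal L=-\nu(-\Delta)^{\alpha/2}$, and let $u$ solve
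$$\partial_tu=\mathcal Lu+\sigma(u)\dot W\quad\text{on }(0,\infty)\times\mathbb R,\qquad u_0\equiv1. \tag{1}$$

Let $\mu$ be a symmetric probability measure on $\mathbb Z$, and put $\psi=1-\hat\mu$. As in [JKM], we assume that for some $a>0$,
$$\psi>0\text{ on }[-\pi,\pi]\setminus\{0\},\qquad \psi(z)=\nu|z|^\alpha+O(|z|^{\alpha+a})\quad(z\to0). \tag{A}$$

For $\varepsilon\in(0,1]$ and independent Brownian motions $(B^j)_{j\in\mathbb Z}$, let $U=U^{(\varepsilon)}$ solve
$$dU_t(j\varepsilon)=\varepsilon^{-\alpha}\sum_n\mu(n)\big[U_t((j+n)\varepsilon)-U_t(j\varepsilon)\big]dt+\varepsilon^{-1/2}\sigma(U_t(j\varepsilon))\,dB^j_t,\qquad U_0\equiv1. \tag{2}$$
Put $\bar x=\varepsilon\lfloor x/\varepsilon\rfloor$ and extend $U$ to $\mathbb R$ by $U_t(x)=U_t(\bar x)$. Throughout,
$$H=\frac{\alpha-1}{2},\qquad\beta=\min(a,\alpha-1).$$

We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, $|\cdot|_p$ for that of $L^p(\mathbb R)$, and $\langle f,g\rangle=\int fg\,dx$. Walsh integrals are written $\int\langle\Phi_s,dW_s\rangle$.

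With $\psi_\varepsilon(z)=\varepsilon^{-\alpha}\psi(\varepsilon z)$, the continuum and lattice heat kernels are
$$p_r(x,y)=\frac1{2\pi}\int_{\mathbb R}e^{iz(y-x)-r\nu|z|^\alpha}dz,\qquad q_r(x,y)=\frac1{2\pi}\int_{|z|\le\pi/\varepsilon}e^{iz(\bar y-\bar x)-r\psi_\varepsilon(z)}dz.$$
Both are symmetric Markov kernels. They define contractions $P_r$ and $Q_r$ of $L^2(\mathbb R)$. With $\chi_j=\varepsilon^{-1/2}1_{[j\varepsilon,(j+1)\varepsilon)}$, the mild forms of (1) and (2) are
$$u_t(x)=1+\int_0^t\langle p_{t-s}(x,\cdot)\sigma(u_s),dW_s\rangle,\qquad U_t(x)=1+\sum_j\int_0^t\langle q_{t-s}(x,\cdot)\sigma(U_s),\chi_j\rangle\,dB^j_s.$$
We call the choice $B^j_t=\int_0^t\langle\chi_j,dW_s\rangle$ the *cell coupling*.

### Previous results

The main theorem of Joseph, Khoshnevisan and Mueller [JKM, Theorem 2.4] uses the cell coupling. It asserts that
$$\sup_{t\le T,\;x\in\varepsilon\mathbb Z}\|U_t(x)-u_t(x)\|_k=O(\varepsilon^\gamma)\quad\text{for every }\gamma<H. \tag{3}$$
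We show below that this needs $a\ge H$. Foondun, Joseph and Li [FJL] extended the method to coloured noise.

For the nearest-neighbour Laplacian on an interval, Gyöngy [Gy] obtained the order $1/2$. Davie and Gaines [DaG] showed that this order is a barrier when $\sigma(z)=z$, even for spatial averages. Any approximation built from $\varepsilon^{-3}$ fixed linear functionals of the noise has error at least $c\varepsilon^{1/2}$.

Higher orders are known in two other settings.

* For *additive* noise and a nonlinear drift, Gerencsér and Singh [GS] obtain almost order $1$ in negative Besov norms. Anzeletti, Gerencsér and Kremp [AGK] obtain almost order $3/2$ with a different scheme.
* For multiplicative noise, *weak* orders equal to twice the strong order are known for several schemes [AL, BD, CJK, HJK]. These results concern smooth functions of the solution at a fixed time and require smooth coefficients. They do not give a coupling at that rate.

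To my knowledge, no coupling with exponent above $H$ was known for multiplicative white noise, even for spatial averages with $\alpha=2$ and $\sigma(z)=z$.

### New results

Define the lattice field
$$V_t(x)=1+\int_0^t\langle q_{t-s}(x,\cdot)\sigma(u_s),dW_s\rangle. \tag{4}$$
Since $\sigma(u)\dot W=(\partial_t-\mathcal L)u$, the field $V-1$ is the image of $u-1$ under a deterministic linear filter that does not depend on $\sigma$.

**Theorem 1.** *Let $\sigma$ be Lipschitz and assume (A). For each $\varepsilon\in(0,1]$ there are independent Brownian motions $(B^j)$ in the filtration of $W$ with the following property. For all $T>0$, $k\ge2$ and $0<\gamma<\min(a,\alpha-1)$, there is a constant $C$, independent of $\varepsilon$, such that:*

1. *For all $x\in\mathbb R$,*
$$\Big\|\sup_{t\le T}|U_t(x)-V_t(x)|\Big\|_k\le C\varepsilon^\gamma.$$
2. *For all $\phi\in L^1(\mathbb R)\cap L^2(\mathbb R)$,*
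$$\Big\|\sup_{t\le T}|\langle U_t-u_t,\phi\rangle|\Big\|_k\le C\varepsilon^\gamma\,(|\phi|_1+|\phi|_2).$$
3. *For $t\le T$ and $x\in\mathbb R$, the error $\|U_t(x)-u_t(x)\|_k$ is at most $C\varepsilon^H$ if $a>H$, and at most $C\varepsilon^\gamma$ if $a\le H$.*
4. *For all $x$, the $1$-Wasserstein distance between the laws of $U_T(x)$ and $u_T(x)$ is at most $C\varepsilon^\gamma$.*

The hypotheses are exactly those of [JKM]. Parts 1, 2 and 4 exceed the exponent $H$ whenever $a>H$, and double it when $a\ge\alpha-1$. Part 3 gives the endpoint of (3) when $a>H$.

Take $\phi(x)=\chi(x)e^{izx}$ in part 2, with $\chi\in C_c^\infty$, square, and integrate against $(1+z^2)^{-1}dz$. This shows that the laws of $\chi U$ and $\chi u$ on $C([0,T];\mathsf H^{-1}(\mathbb R))$ are $O(\varepsilon^\gamma)$ apart in every Wasserstein distance of finite order. Here $\mathsf H^{-1}$ is the Sobolev space.

The next theorem shows that these exponents are sharp, that the filter in part 1 is needed, and that the cell coupling does not suffice.

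**Theorem 2.** *Assume (A). Fix $t>0$ and a nonzero $\phi\in C_c^\infty(\mathbb R)$, and put $\mathcal E=\|\langle U_t-u_t,\phi\rangle\|_2$. Each bound below holds for some $c>0$ and all small $\varepsilon$.*

1. *If $\sigma(1)\ne0$ and $t'>t$, every coupling has $\sup_{s\in[t,t']}\|U_s(0)-u_s(0)\|_2\ge c\varepsilon^H$.*
2. *If $\sigma(z)=z$, the cell coupling has $\mathcal E\ge c\varepsilon^H$.*
3. *Suppose $\sigma\equiv1$, $a<\alpha-1$, and $\psi(z)=\nu|z|^\alpha+(\nu'+o(1))|z|^{\alpha+a}$ with $\nu'\neq0$. Then every coupling has $\mathcal E\ge c\varepsilon^a$.*
4. *Suppose $\sigma(z)=z$, $a>\alpha-1$, and*
$$c_*:=\int_{\mathbb R}\Big(\frac1{\nu|z|^\alpha}-\frac{1_{|z|\le\pi}}{\psi(z)}\Big)dz\ne0.$$
*Then every coupling has $\mathcal E\ge c\varepsilon^{\alpha-1}$.*

*For each $\alpha$ there are pairs $(\nu,\mu)$ as in part 3 for every $a\in(0,\alpha-1)$, and as in part 4 with $a=2$.*

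Thus $\min(a,\alpha-1)$ is the optimal exponent under (A), for every $\alpha\in(1,2]$ and $a\in(0,2]$. We do not prove the endpoint $\gamma=\beta$. Particular walks with $c_*=0$ might admit a better rate.

**A correction to (3).** Since $\|u_t(x)-u_t(\bar x)\|_2\le C\varepsilon^H$, part 3 of Theorem 2 shows that (3) can fail for every coupling when $a<H$. For the walk $\mu(j)\propto|j|^{-1-\alpha}$ of [JKM, Example 2.3], the expansion of the polylogarithm gives $a=2-\alpha$ and $\nu'=\zeta(\alpha-1)/(2\zeta(\alpha+1))\ne0$. So (3) fails for that walk, with $\sigma\equiv1$, when $5/3<\alpha<2$. The last estimate in the proof of [JKM, Corollary 3.2] omits a term of order $\varepsilon^{a+o(1)}$.

### Method and credits

The cell coupling pays for the pointwise difference $\sigma(u)-\sigma(V)$, which has size $\varepsilon^H$. The covariances of the two noises, however, involve only *integrals* of $\sigma^2(u)$ and $\sigma^2(V)$. We show that these integrals are much closer (Section 4). We then rotate the noise at all dyadic scales so that only those integrals matter (Section 5). The rotation depends on $u$, so the $B^j$ are nonlinear functionals of $W$ and there is no conflict with [DaG].

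Several ingredients have predecessors.

* The dyadic matching is inspired by Komlós, Major and Tusnády [KMT] and uses the classical weighted Haar system. Davie [Da] used such couplings to improve rates for SDEs.
* Dunlap and Graham [DuG, Appendix B] couple white noises through quadratic averages on an intermediate scale.
* Section 4 combines coefficient freezing, as in Fournier and Printems [FP], with a decomposition in the spirit of Lê's stochastic sewing [L].
* The stopping-time argument in Section 3 is adapted from Mueller and Nualart [MN].

## 2. Preliminaries

Fix $T$. We write $X=\mathcal O(y)$ if $\|X\|_k\le C_ky$ for *every* $k<\infty$. The constants may depend on $T,\alpha,\nu,\mu,\sigma$ and fixed exponents. They do not depend on $\varepsilon$, on times in $[0,T]$, or on points, intervals and test functions. By the inequalities of Hölder and Minkowski, such bounds can be multiplied, summed and integrated.

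We use the Burkholder–Davis–Gundy inequality, for $k\ge2$, in the form
$$\Big\|\int\langle\Phi_s,dW_s\rangle\Big\|_k^2\le C_k\int\big\||\Phi_s|_2\big\|_k^2\,ds\le C_k\iint\|\Phi_s(y)\|_k^2\,dy\,ds. \tag{BDG}$$
"Gronwall's lemma" refers to the following fact. If $D\ge0$ is bounded on $[0,T]$ and $D(t)\le A+C\int_0^t(t-s)^{-1/\alpha}D(s)\,ds$, then $D\le C'A$.

**Lemma 3.** *Let $b=\min(a,1)$ and $\delta=r^{1/\alpha}$. Uniformly in $x$ and $r>0$,*
$$|p_r(x,\cdot)|_2+|q_r(x,\cdot)|_2\le C\delta^{-1/2},\qquad|q_r(x,\cdot+\varepsilon)-q_r(x,\cdot)|_2\le C\varepsilon\delta^{-3/2}, \tag{5}$$
$$\delta^{1/2}|p_r(x,\cdot)-q_r(x,\cdot)|_2+\|P_r-Q_r\|_{L^2\to L^2}\le C\,(1\wedge\varepsilon/\delta)^b. \tag{6}$$
*If $\ell\ge\varepsilon$, then $\int_0^{\ell^\alpha}|p_r(x,\cdot)|_2^2\,dr$ and $\int_0^{\ell^\alpha}|q_r(x,\cdot)|_2^2\,dr$ both lie in $[c\ell^{2H},C\ell^{2H}]$.*

*Proof.* For $|z|\le\pi/\varepsilon$, assumption (A) gives
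$$c|z|^\alpha\le\psi_\varepsilon(z)\le C|z|^\alpha,\qquad\big|\psi_\varepsilon(z)-\nu|z|^\alpha\big|\le C\varepsilon^a|z|^{\alpha+a}.$$
Parseval's identity now gives (5) and the last assertion. For the lower bound, keep only the frequencies $|z|\le1/\ell$.

It suffices to prove (6) for $\delta\ge\varepsilon$. Let $\tilde P_r$ be the Fourier multiplier with symbol $e^{-r\psi_\varepsilon(z)}1_{|z|\le\pi/\varepsilon}$, and let $\tilde p_r$ be its kernel. The symbols of $\tilde P_r$ and $P_r$ differ by at most $C(\varepsilon/\delta)^ae^{-cr|z|^\alpha}$. For $|z|\le\pi/\varepsilon$ this is the mean value theorem, and otherwise it follows from $1\le(\varepsilon|z|)^a$.

Define $S\phi(x)=(\tilde P_0\phi)(\bar x)$. By Parseval's identity, $S$ is a contraction of $L^2$. Also $|S\phi-\phi|_2\le C\varepsilon|\phi'|_2$, so $(S-1)P_r$ and its adjoint have norm at most $C\varepsilon/\delta$. Since $Q_r=S\tilde P_rS^*$,
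$$Q_r-P_r=S(\tilde P_r-P_r)S^*+SP_r(S^*-1)+(S-1)P_r.$$
This gives the operator bound. Similarly,
$$q_r(x,\cdot)-p_r(x,\cdot)=S\big[(\tilde p_r-p_r)(\bar x,\cdot)\big]+(S-1)p_r(\bar x,\cdot)+\big[p_r(\bar x,\cdot)-p_r(x,\cdot)\big].$$
The first term has $L^2$ norm at most $C(\varepsilon/\delta)^a\delta^{-1/2}$. The other two have norm at most $C\varepsilon\delta^{-3/2}$. ∎

Equations (1) and (2) have unique solutions with bounded moments [Dal, SS]. Parseval's identity also gives
$$\int_0^h|q_r(x,\cdot)|_2^2\,dr+\int_0^\infty|(q_{r+h}-q_r)(x,\cdot)|_2^2\,dr=\frac1{2\pi}\int_{|z|\le\pi/\varepsilon}\frac{1-e^{-h\psi_\varepsilon}}{\psi_\varepsilon}\,dz\le C\min\Big(h^{2H/\alpha},\frac h\varepsilon\Big). \tag{7}$$
The same expression for $p$ is at most $Ch^{2H/\alpha}$. Hence (BDG) and Gronwall's lemma yield, for $X\in\{u,U,V\}$,
$$X_t(x)=\mathcal O(1),\qquad X_t(x)-X_s(x)=\mathcal O(|t-s|^{H/\alpha}). \tag{8}$$
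We take $u$ jointly continuous and $U,V$ continuous in time.

We often substitute $r=\delta^\alpha$, so that $\delta^{-1}dr=\alpha\,\delta^{2H}\,d\delta/\delta$. For example, (6) gives
$$\|u_t(x)-V_t(x)\|_k^2\le C_k\int_0^{T^{1/\alpha}}\delta^{2H}(1\wedge\varepsilon/\delta)^{2b}\,\frac{d\delta}\delta.$$
Therefore
$$u_t(x)-V_t(x)=\begin{cases}\mathcal O(\varepsilon^H)&\text{if }a>H,\\ \mathcal O(\varepsilon^\gamma)\text{ for all }\gamma<a&\text{if }a\le H.\end{cases} \tag{9}$$

If $\sigma(1)=0$, then $u=U=V\equiv1$ and Theorem 1 is trivial. From now on we assume $\sigma(1)\ne0$.

## 3. The coefficient is rarely small

The next lemma is the reason we need no ellipticity assumption.

**Lemma 4.** $1/\sigma(u_t(x))=\mathcal O(1)$.

We use the comparison principle of Chen and Kim [CK, Theorem 1.1]. For the equation in (1) with a Lipschitz coefficient, solutions with ordered bounded measurable initial data are almost surely ordered at all $(t,x)$. By truncation and conditioning, this extends to random initial data that are independent of the noise and have uniformly bounded moments.

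*Proof.* Let $L>0$ be a Lipschitz constant of $\sigma$.

**Step 1.** Let $w$ solve (1) with an $L$-Lipschitz coefficient $\varsigma$ such that $\varsigma(0)=0$. We claim that for every $D>0$,
$$\mathrm P(w_t(x)\le\lambda)\le C_D\lambda^D\qquad(t\le T,\ 0<\lambda<1), \tag{10}$$
where $C_D$ depends on $\varsigma$ only through $L$.

By translation invariance, take $x=0$. By comparison, $w\ge0$. Put
$$T_n=\inf\{t:\min_{[-1,1]}w_t\le8^{-n}\}.$$
On $\{T_n\le T\}$ we have $w_{T_n}\ge8^{-n}1_{[-1,1]}$. On this event, the strong Markov property and comparison give $8^nw_{T_n+s}\ge w'_s$. Here $w'$ starts from $1_{[-1,1]}$, has the $L$-Lipschitz coefficient $8^n\varsigma(8^{-n}\,\cdot)$, and is driven by the shifted noise, which is independent of $\mathcal F_{T_n\wedge T}$.

For small $s$ we have $P_s1_{[-1,1]}\ge1/4$ on $[-1,1]$. The stochastic integral in the mild form of $w'$ vanishes at $s=0$. By (BDG) and Kolmogorov's criterion, it has a Hölder norm on $[0,1]\times[-1,1]$ whose moments are bounded in terms of $L$. So on $\{T_n\le T\}$,
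$$\mathrm P(T_{n+1}-T_n\le h\mid\mathcal F_{T_n\wedge T})\le\omega(h),$$
where $\omega(h)\to0$ as $h\downarrow0$, uniformly in $n$ and $\varsigma$.

Choose $h$, and then $\theta$, so that $\omega(h)+e^{-\theta h}\le8^{-D}$. By induction, $\mathrm E[e^{-\theta T_n};T_n\le T]\le8^{-Dn}$. Hence $\mathrm P(T_n\le T)\le e^{\theta T}8^{-Dn}$, which proves (10).

**Step 2.** By symmetry of the noise, assume $\sigma(1)>0$. Let $0<\lambda<\sigma(1)$, and let $I=(z_-,z_+)$ be the component of $\{\sigma>\lambda\}$ containing $1$. Define
$$\tilde\sigma=\sigma\ \text{ on }I,\qquad\tilde\sigma(z)=\big(\lambda-L\operatorname{dist}(z,I)\big)_+\ \text{ off }I.$$
This function is $L$-Lipschitz. Let $\tilde u$ solve (1) with coefficient $\tilde\sigma$. Its moments are bounded uniformly in $\lambda$.

Suppose $z_+<\infty$. Then $\tilde\sigma$ vanishes at $z^*=z_++\lambda/L$, and $z^*-1\ge\sigma(1)/L$. The field $w=(z^*-\tilde u)/(z^*-1)$ is of the type treated in Step 1, and $\tilde u\ge z_+$ implies $w\le\lambda/\sigma(1)$. The same argument applies to $z_-$. Thus
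$$\mathrm P(\tilde u_t(x)\notin I)\le C_D\lambda^D\quad\text{for every }D.$$

By Cauchy–Schwarz, $\|(\sigma-\tilde\sigma)(\tilde u_t(x))\|_2\le C_D\lambda^D$ for every $D$. Gronwall's lemma then gives $\|u_t(x)-\tilde u_t(x)\|_2\le C_D\lambda^D$.

Finally, $|\sigma(u_t(x))|\le\lambda/2$ forces either $\tilde u_t(x)\notin I$ or $|u_t(x)-\tilde u_t(x)|\ge\lambda/(2L)$. Both events have probability $O(\lambda^D)$ for every $D$. ∎

## 4. The averaging estimate

In Sections 4 and 5 we assume $a>H$, and we fix
$$H<\gamma<\beta,\qquad\kappa=\gamma-H.$$
Then $\gamma<b$, $\gamma<2H$ and $0<\kappa<H\le\frac12$. Write $f_s=\sigma(u_s)$.

**Proposition 5.** *Let $F$ be locally Lipschitz, with $|F'(z)|\le1+|z|$ almost everywhere. For $0<t\le T$, every bounded interval $J$ and every $x$,*
$$\frac1{|J|}\int_J\big[F(u_t(y))-F(V_t(y))\big]dy=\mathcal O\big(\varepsilon^\gamma(|J|\wedge t^{1/\alpha})^{-\kappa}\big), \tag{11}$$
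$$\big|\mathrm EF(u_t(x))-\mathrm EF(V_t(x))\big|\le C\varepsilon^\gamma t^{-\kappa/\alpha}. \tag{12}$$
*The constants do not depend on $F$.*

*Proof.* Put $\ell_*=|J|\wedge t^{1/\alpha}$ for (11), and $\ell_*=t^{1/\alpha}$ for (12). If $\ell_*\le\varepsilon$, both claims follow from (9), because $\varepsilon^H\le\varepsilon^\gamma\ell_*^{-\kappa}$. So assume $\ell_*>\varepsilon$.

**Step 1: decomposition.** Let $G(m,v)=\mathrm EF(m+\sqrt vZ)$, where $Z$ is standard normal. For $v>0$ and $n\ge1$, differentiating the Gaussian density gives
$$\partial_vG=\tfrac12\partial_m^2G,\qquad|\partial_m^nG(m,v)|\le C_n(1+|m|+\sqrt v)\,v^{-(n-1)/2}. \tag{13}$$

Put $p^0=p$ and $p^1=q$. For $i\in\{0,1\}$ and $0\le\tau\le\tau'\le t$, define
$$m^i(\tau,\tau')=1+\int_0^{t-\tau}\big\langle p^i_{t-s}(x,\cdot)f_{s\wedge(t-\tau')},dW_s\big\rangle,\qquad v^i(\tau,\tau')=\int_0^\tau|p^i_r(x,\cdot)f_{t-\tau'}|_2^2\,dr.$$
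Here the coefficient is frozen at time $t-\tau'$. The two quantities are the conditional mean and variance of the resulting field, given the noise up to time $t-\tau$. Suppressing $x$, put
$$Y^i(\tau,\tau')=(m^i,v^i)(\tau,\tau'),\qquad A(\tau,\tau')=G(Y^0(\tau,\tau'))-G(Y^1(\tau,\tau')).$$
Then $A(0,0)=F(u_t(x))-F(V_t(x))$.

Choose $n\ge0$ such that $\tau_0:=2^{-n}\ell_*^\alpha\in[\varepsilon^\alpha,2\varepsilon^\alpha)$. Put $\tau_j=2^j\tau_0$ and $\ell_j=\tau_j^{1/\alpha}$ for $0\le j\le n$, and put $\tau_{-1}=0$. Telescoping gives
$$A(0,0)=A(\tau_n,\tau_n)+\sum_{j=0}^n\xi_j+\sum_{j=0}^n\zeta_j, \tag{14}$$
where
$$\xi_j=A(\tau_{j-1},\tau_{j-1})-A(\tau_{j-1},\tau_j),\qquad\zeta_j=A(\tau_{j-1},\tau_j)-A(\tau_j,\tau_j).$$
The $\xi_j$ are freezing errors. The $\zeta_j$ will be martingale increments.

**Step 2: estimates at one scale.** Let $\varepsilon^\alpha\le\tau\le\tau'\le\min(2\tau,t)$. Put
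$$\ell=\tau^{1/\alpha},\qquad\rho=(\varepsilon/\ell)^\gamma,\qquad|(m,v)|_\ell=\ell^{-H}|m|+\ell^{-2H}|v|.$$
Abbreviate $Y^i=Y^i(\tau,\tau)$ and $\hat Y^i=Y^i(\tau,\tau')$.

By Lemma 3, Cauchy–Schwarz and $H<\gamma<2H$,
$$\int_\tau^\infty|(p_r-q_r)(x,\cdot)|_2^2\,dr\le C\int_\ell^\infty\delta^{2H}(\varepsilon/\delta)^{2\gamma}\frac{d\delta}\delta\le C\ell^{2H}\rho^2,$$
$$\int_0^\tau|(p_r^2-q_r^2)(x,\cdot)|_1\,dr\le C\int_0^\ell\delta^{2H}(\varepsilon/\delta)^{\gamma}\frac{d\delta}\delta\le C\ell^{2H}\rho.$$
Together with (BDG), these give
$$|Y^0-Y^1|_\ell+|\hat Y^0-\hat Y^1|_\ell=\mathcal O(\rho). \tag{15}$$

In $Y^i-\hat Y^i$, the stochastic integral runs only over $[t-\tau',t-\tau]$. Moreover, $f$ and $f^2$ are replaced by their increments over a time at most $\tau$, and these are $\mathcal O(\ell^H)$ by (8). The same kernel bounds therefore give
$$|Y^i-\hat Y^i|_\ell=\mathcal O(\ell^H),\qquad|Y^0-Y^1-\hat Y^0+\hat Y^1|_\ell=\mathcal O(\ell^H\rho). \tag{16}$$

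Let $K$ be the sum of $|m|+v/\ell^{2H}+\ell^{2H}/v$ over the four points $(m,v)=Y^0,Y^1,\hat Y^0,\hat Y^1$. Each $v$ is an integral of $f^2$ against a deterministic measure whose mass is comparable to $\ell^{2H}$. Jensen's inequality and Lemma 4 thus give $K=\mathcal O(1)$.

On the convex hull of the four points, $|m|\le K$ and $K^{-1}\le v/\ell^{2H}\le K$. By (13), the first and second derivatives of $G$ there have norm at most $CK^3\ell^H$ with respect to $|\cdot|_\ell$. Hence (15) gives
$$A(\tau,\tau)=\mathcal O(\ell^H\rho),\qquad\partial_mG(\hat Y^0)-\partial_mG(\hat Y^1)=\mathcal O(\rho). \tag{17}$$

Integrating $DG$ along the segments $[Y^1,Y^0]$ and $[\hat Y^1,\hat Y^0]$, and using (15) and (16), we also get
$$\begin{aligned}|A(\tau,\tau)-A(\tau,\tau')|&\le CK^3\ell^H\Big(|Y^0-Y^1-\hat Y^0+\hat Y^1|_\ell+|Y^0-Y^1|_\ell\sum_{i}|Y^i-\hat Y^i|_\ell\Big)\\&=\mathcal O(\ell^{2H}\rho).\end{aligned} \tag{18}$$

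**Step 3: the first two terms of (14).** By (17), $A(\tau_n,\tau_n)=\mathcal O(\varepsilon^\gamma\ell_*^{-\kappa})$.

By (18), $\xi_j=\mathcal O(\varepsilon^\gamma\ell_j^{2H-\gamma})$ for $j\ge1$. The same bound holds for $j=0$. Indeed, $G(m,0)=F(m)$, and $m^i(0,0)-m^i(0,\tau_0)=\mathcal O(\varepsilon^{2H})$ by (BDG), (5) and (8).

Since $\gamma<2H$, summing the geometric series gives
$$A(\tau_n,\tau_n)+\sum_j\xi_j=\mathcal O(\varepsilon^\gamma\ell_*^{-\kappa}). \tag{19}$$

**Step 4: the martingale terms.** Fix $j$ and write $f=f_{t-\tau_j}$. For $\tau_{j-1}<r\le\tau_j$, put $\Gamma^i_r(x)=\partial_mG(Y^i(r,\tau_j))$. By (13), $\Gamma^i_r(x)=\mathcal O(1)$.

Apply Itô's formula to $s\mapsto G(Y^i(t-s,\tau_j))$. The drift vanishes because $\partial_vG=\frac12\partial_m^2G$. Thus
$$\zeta_j(x)=\int_{t-\tau_j}^{t-\tau_{j-1}}\Big\langle\big[\Gamma^0_{t-s}(x)p_{t-s}(x,\cdot)-\Gamma^1_{t-s}(x)q_{t-s}(x,\cdot)\big]f,\,dW_s\Big\rangle.$$
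For $j=0$, stop before time $t$ and pass to the limit, using continuity of $G$ at $v=0$. In particular $\mathrm E\zeta_j=0$, so (14) and (19) prove (12).

By the stochastic Fubini theorem,
$$\int_J\zeta_j(x)\,dx=\int_{t-\tau_j}^{t-\tau_{j-1}}\big\langle(\Phi_{t-s}+\Psi_{t-s})f,dW_s\big\rangle,$$
where
$$\Phi_r=P_r\big[1_J(\Gamma^0_r-\Gamma^1_r)\big],\qquad\Psi_r=(P_r-Q_r)\big[1_J\Gamma^1_r\big].$$

Put $\rho_j=(\varepsilon/\ell_j)^\gamma$. We have $\Gamma_r^0-\Gamma_r^1=\mathcal O(\rho_j)$. For $j\ge1$ this is (17), and for $j=0$ it holds because $\rho_0\ge1/2$. Hence $\Phi_r(y)=\mathcal O(\rho_jP_r1_J(y))$, and so $|f\Phi_r|_2^2=\mathcal O(\rho_j^2|J|)$.

For $\Psi_r$ we have two bounds:
$$\int\Psi_r^2\,dy=\mathcal O\big((\varepsilon/\ell_j)^{2b}|J|\big),\qquad\int|f|^D\Psi_r^2\,dy=\mathcal O(|J|)\quad\text{for each fixed }D>0.$$
The first follows from the operator bound in (6). The second follows from $\Psi_r(y)=\mathcal O((P_r+Q_r)1_J(y))$. With $\theta=\gamma/b<1$, Hölder's inequality gives
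$$|f\Psi_r|_2^2\le\Big(\int\Psi_r^2\Big)^\theta\Big(\int|f|^{2/(1-\theta)}\Psi_r^2\Big)^{1-\theta}=\mathcal O(\rho_j^2|J|).$$

Since $\tau_j^{1/2}=\ell_j^{H+1/2}$, (BDG) now yields
$$\frac1{|J|}\int_J\zeta_j\,dx=\mathcal O\big(\varepsilon^\gamma\ell_j^{1/2-\kappa}|J|^{-1/2}\big).$$
Because $\kappa<1/2$ and $\ell_*\le|J|$, the sum over $j$ is $\mathcal O(\varepsilon^\gamma\ell_*^{-\kappa})$. Together with (14) and (19), this proves (11). ∎

## 5. The coupling

Let $N\ge0$ be the least integer with $2^N\varepsilon\ge1$. Let $\mathcal D_n$ be the partition of $\mathbb R$ into the intervals $[j2^n\varepsilon,(j+1)2^n\varepsilon)$. Let $\mathcal S_n\subset L^2(\mathbb R)$ consist of the functions that are constant on each of these intervals, and let $\Pi_n$ be the orthogonal projection onto $\mathcal S_n$. The two halves of an interval $I$ are denoted by $I_\pm$.

### A deterministic isometry

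**Lemma 6.** *Let $f,g\in L^2_{\rm loc}(\mathbb R)$ be nowhere zero, with $g$ constant on each interval of $\mathcal D_0$. Put*
$$f_I=|f1_I|_2,\qquad g_I=|g1_I|_2,\qquad d_I=\frac2{f_I}\big(|f_{I_+}-g_{I_+}|+|f_{I_-}-g_{I_-}|\big).$$
*There is a linear isometry $R=R(f,g):\mathcal S_0\to L^2(\mathbb R)$, depending measurably on $(f,g)$, with the following property. If $0\le n\le N$, $\phi\in\mathcal S_n$ and $f\phi,g\phi\in L^2$, then*
$$|f\phi-R(g\phi)|_2\le\Big(\sum_{I\in\mathcal D_n}\phi(I)^2(f_I-g_I)^2\Big)^{1/2}+\sum_{m=n+1}^N\Big(\sum_{I\in\mathcal D_m}d_I^2\,|g\phi1_I|_2^2\Big)^{1/2},$$
*where $\phi(I)$ is the value of $\phi$ on $I$.*

*Proof.* For $w\in\{f,g\}$, put $e^w_I=w1_I/w_I$. For $I\in\mathcal D_m$ with $m\ge1$, let $c^w_\pm=w_{I_\pm}/w_I$. Then $(c^w_+,c^w_-)$ is a unit vector, and
$$e^w_I=c^w_+e^w_{I_+}+c^w_-e^w_{I_-}.$$
Define the weighted Haar function
$$h^w_I=c^w_-e^w_{I_+}-c^w_+e^w_{I_-}.$$
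For each $m$, the family
$$\{e^w_I:I\in\mathcal D_m\}\cup\{h^w_I:I\in\mathcal D_1\cup\dots\cup\mathcal D_m\}$$
is orthonormal, and its closed span does not depend on $m$. For $w=g$ this span is $\mathcal S_0$. Let $R^{(m)}$ be the isometry that sends each member of the $g$-family to the corresponding member of the $f$-family. Put $R=R^{(N)}$.

If $\phi\in\mathcal S_n$, then $g\phi=\sum_{I\in\mathcal D_n}\phi(I)g_Ie^g_I$. Hence
$$f\phi-R^{(n)}(g\phi)=\sum_{I\in\mathcal D_n}\phi(I)(f_I-g_I)e^f_I.$$
This gives the first term of the bound.

The operator $R^{(m)}-R^{(m-1)}$ annihilates $h_I^g$ for $I\in\mathcal D_1\cup\dots\cup\mathcal D_{m-1}$. For $I\in\mathcal D_m$, put $\eta_\pm=c^f_\pm-c^g_\pm$. The operator then acts by
$$e^g_I\mapsto\eta_+e^f_{I_+}+\eta_-e^f_{I_-},\qquad h^g_I\mapsto\eta_-e^f_{I_+}-\eta_+e^f_{I_-}.$$
These two images are orthogonal and supported in $I$. Each has norm at most $d_I$, by the inequality $\big|X/|X|-Y/|Y|\big|\le2|X-Y|/|X|$ in $\mathbb R^2$. Bessel's inequality on each $I$ gives
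$$|(R^{(m)}-R^{(m-1)})(g\phi)|_2^2\le\sum_{I\in\mathcal D_m}d_I^2\,|g\phi1_I|_2^2.$$
Take square roots and sum over $m=n+1,\dots,N$. ∎

### The Brownian motions

Let $f_s=\sigma(u_s)$, with any zero values replaced by $1$. By Lemma 4, this changes $f_s(y)$ only on a null event for each $(s,y)$. Let $g_s=\sigma(V_s)$, with any zero values replaced by $\varepsilon$. Both fields are predictable functionals of $W$. Define
$$R_s=R(f_s,g_s),\qquad B^j_t=\int_0^t\langle R_s\chi_j,dW_s\rangle. \tag{20}$$

Since $R_s$ is an isometry, the covariation of $B^i$ and $B^j$ is $t\,1_{i=j}$. By Lévy's theorem, the $B^j$ are independent Brownian motions. The construction does not involve $U$, $\gamma$, $k$ or $T$.

Let $U$ solve (2) with these Brownian motions. As $(\chi_j)$ is an orthonormal basis of $\mathcal S_0$, the mild form of $U$ becomes
$$U_t(x)=1+\int_0^t\big\langle R_s[q_{t-s}(x,\cdot)\sigma(U_s)],dW_s\big\rangle. \tag{21}$$

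**Proposition 7.** *Under the coupling (20), $U_t(x)-V_t(x)=\mathcal O((N+1)^2\varepsilon^\gamma)$.*

*Proof.* Fix $s\in(0,T]$, and put
$$\Delta_s\phi=f_s\phi-R_s(g_s\phi),\qquad\lambda_n=\varepsilon^\gamma\big((2^n\varepsilon)^{-\kappa}+s^{-\kappa/\alpha}\big).$$
We use the notation of Lemma 6 with $f=f_s$ and $g=g_s$.

Let $I\in\mathcal D_n$. Proposition 5, applied to a constant multiple of $F=\sigma^2$, gives $f_I^2-g_I^2=\mathcal O(\lambda_n|I|)$. The replacement of the zeros of $g$ contributes at most $\varepsilon^2|I|$ to this difference. Jensen's inequality and Lemma 4 give $|I|/f_I^2=\mathcal O(1)$. Since $|f_I-g_I|\le|f_I^2-g_I^2|/f_I$, we obtain
$$f_I-g_I=\mathcal O(\lambda_n|I|^{1/2})\quad(I\in\mathcal D_n),\qquad d_I=\mathcal O(\lambda_{m-1})\quad(I\in\mathcal D_m).$$

The sequence $\lambda_n$ is decreasing, and $g_s(y)=\mathcal O(1)$. Lemma 6 therefore gives
$$|\Delta_s\phi|_2=\mathcal O\big((N+1)\lambda_n|\phi|_2\big)\quad\text{for deterministic }\phi\in\mathcal S_n,\ 0\le n\le N. \tag{22}$$

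Now take $\phi=q_r(x,\cdot)\in\mathcal S_0$ with $0<r\le T$, and let $\delta=r^{1/\alpha}$. Decompose
$$\phi=\Pi_N\phi+\sum_{n=0}^{N-1}(\Pi_n-\Pi_{n+1})\phi.$$
The discrete Poincaré inequality $|\phi-\Pi_n\phi|_2\le2^n|\phi(\cdot+\varepsilon)-\phi|_2$ and (5) give
$$|(\Pi_n-\Pi_{n+1})\phi|_2\le C(1\wedge2^n\varepsilon/\delta)\,\delta^{-1/2},\qquad|\Pi_N\phi|_2\le C\delta^{-1/2}.$$
We also have
$$(2^n\varepsilon)^{-\kappa}(1\wedge2^n\varepsilon/\delta)\le\delta^{-\kappa},\qquad(2^N\varepsilon)^{-\kappa}\le1\le C\delta^{-\kappa}.$$
Applying (22) to each piece of $\phi$, we get
$$|\Delta_sq_r(x,\cdot)|_2=\mathcal O\Big((N+1)^2\varepsilon^\gamma\,r^{-1/(2\alpha)}\big(r^{-\kappa/\alpha}+s^{-\kappa/\alpha}\big)\Big). \tag{23}$$

By (4) and (21),
$$V_t(x)-U_t(x)=\int_0^t\langle\Delta_sq_{t-s}(x,\cdot),dW_s\rangle+\int_0^t\big\langle R_s[q_{t-s}(x,\cdot)(g_s-\sigma(U_s))],dW_s\big\rangle.$$
Since $1+2\kappa<1+2H=\alpha$,
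$$\sup_{t\le T}\int_0^t(t-s)^{-1/\alpha}\big((t-s)^{-2\kappa/\alpha}+s^{-2\kappa/\alpha}\big)ds<\infty.$$
So (BDG) and (23) show that the first integral is $\mathcal O((N+1)^2\varepsilon^\gamma)$.

For the second integral, use that $R_s$ is an isometry and that $|g_s-\sigma(U_s)|\le\varepsilon+L|V_s-U_s|$. The bounded function $D(t)=\sup_x\|V_t(x)-U_t(x)\|_k^2$ then satisfies
$$D(t)\le C(N+1)^4\varepsilon^{2\gamma}+C\int_0^t(t-s)^{-1/\alpha}D(s)\,ds.$$
Gronwall's lemma completes the proof. ∎

## 6. Proof of Theorem 1

If $a>H$, use the coupling (20). Since $N\le1+\log_2(1/\varepsilon)$ and $\gamma\in(H,\beta)$ was arbitrary, Proposition 7 gives
$$U_t(x)-V_t(x)=\mathcal O(\varepsilon^\gamma)\quad\text{for every }0<\gamma<\beta. \tag{24}$$

If $a\le H$, use the cell coupling. Then
$$V_t(x)-U_t(x)=\int_0^t\langle q_{t-s}(x,\cdot)(\sigma(u_s)-\sigma(U_s)),dW_s\rangle,$$
and (24) follows from (9) and Gronwall's lemma.

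*Parts 3 and 4.* Part 3 follows from (9) and (24). When $a\le H$, part 4 follows from part 3. When $a>H$, it follows from (24), from (12) applied to $1$-Lipschitz functions $F$, and from Kantorovich duality.

*Parts 1 and 2.* By (6) and (BDG),
$$\langle u_t-V_t,\phi\rangle=\int_0^t\big\langle\sigma(u_s)\,(P_{t-s}-Q_{t-s})\phi,dW_s\big\rangle=\mathcal O\bigg(\varepsilon^\gamma|\phi|_2\Big(\int_0^Tr^{-2\gamma/\alpha}dr\Big)^{1/2}\bigg).$$
The last integral is finite because $2\gamma<2(\alpha-1)\le\alpha$. With (24), this proves parts 1 and 2 without the supremum over $t$.

To insert the supremum, let $X_t$ be either $U_t(x)-V_t(x)$ or $\langle U_t-u_t,\phi\rangle$ with $|\phi|_1+|\phi|_2\le1$. Then $X_0=0$. Interpolating the bounds just proved with (8) gives, for every $\theta\in(0,1)$,
$$X_t-X_s=\mathcal O\big(\varepsilon^{(1-\theta)\gamma}|t-s|^{\theta H/\alpha}\big).$$
Kolmogorov's criterion, applied with a high moment, gives $\sup_{t\le T}|X_t|=\mathcal O(\varepsilon^{(1-\theta)\gamma})$. Since $\theta\in(0,1)$ and $\gamma<\beta$ are arbitrary, the theorem follows. ∎

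## 7. Proof of Theorem 2

**Part 1.** By Lemma 4, $\mathrm E\sigma(u_s(y))^2$ is bounded below on bounded time intervals. Itô's isometry and (7) give
$$\|u_{t+h}(0)-u_t(0)\|_2^2\ge ch^{1-1/\alpha},\qquad\|U_{t+h}(0)-U_t(0)\|_2^2\le Ch/\varepsilon.$$
Take $h=\theta\varepsilon^\alpha$ with $\theta>0$ small and fixed. The two norms then differ by at least $c'\varepsilon^H$. The triangle inequality gives the claim.

**Part 2.** Under the cell coupling, Itô's isometry gives
$$\mathcal E^2=\int_0^t\mathrm E\,|u_sP_{t-s}\phi-U_sQ_{t-s}\phi|_2^2\,ds\ge\int_{t/2}^t\mathrm E\,|(1-\Pi_0)(u_sP_{t-s}\phi)|_2^2\,ds,$$
because $U_sQ_{t-s}\phi\in\mathcal S_0$. Put $\varphi=P_{t-s}\phi$. Then $(1-\Pi_0)(u_s\varphi)$ differs from $(\Pi_0\varphi)(1-\Pi_0)u_s$ by $O(\varepsilon)$ in $L^2(\Omega\times\mathbb R)$. Also $|\Pi_0\varphi|_2\ge c$ for small $\varepsilon$.

Since $\mathrm Eu^2\ge1$, for $s\ge t/2$ and $|y-y'|\le1$ we have
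$$\mathrm E|u_s(y)-u_s(y')|^2\ge\frac1{2\pi}\int|1-e^{iz(y-y')}|^2\,\frac{1-e^{-2\nu s|z|^\alpha}}{2\nu|z|^\alpha}\,dz\ge c|y-y'|^{2H}.$$
Hence, for each $I\in\mathcal D_0$,
$$\mathrm E|1_I(1-\Pi_0)u_s|_2^2=\frac1{2\varepsilon}\iint_{I^2}\mathrm E|u_s(y)-u_s(y')|^2\,dy\,dy'\ge c\varepsilon^{2H}|I|.$$
Summing over $I$ with the weights $(\Pi_0\varphi)(I)^2$, and using $H<1$, proves the claim.

**Part 3.** Under any coupling, $\mathcal E$ is at least the difference of the standard deviations of $\langle u_t,\phi\rangle$ and $\langle U_t,\phi\rangle$. Both are bounded. So here and in part 4, it suffices to bound the difference of the variances from below.

We have
$$|Q_r\phi|_2^2=\frac1{2\pi}\int_{|z|\le\pi/\varepsilon}e^{-2r\psi_\varepsilon(z)}\Big|\int e^{iz\bar y}\phi(y)\,dy\Big|^2dz.$$
Apply Poisson summation to $x\mapsto\varepsilon^{-1}\int_x^{x+\varepsilon}\phi$. It shows that the inner integral has modulus
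$$|\hat\phi(z)|\,\frac{\sin(\varepsilon z/2)}{\varepsilon z/2}+O(\varepsilon^D)$$
for every $D$, uniformly on $|z|\le\pi/\varepsilon$. Hence, uniformly in $r\le t$,
$$|Q_r\phi|_2^2-|P_r\phi|_2^2=\frac1{2\pi}\int_{|z|\le\pi/\varepsilon}\big(e^{-2r\psi_\varepsilon(z)}-e^{-2r\nu|z|^\alpha}\big)|\hat\phi(z)|^2dz+O(\varepsilon^2). \tag{25}$$

For $\sigma\equiv1$, the difference of the variances is the integral of (25) over $[0,t]$. By dominated convergence, $\varepsilon^{-a}$ times this integral tends to
$$-\frac{\nu'}\pi\int_0^t\int_{\mathbb R}r|z|^{\alpha+a}e^{-2r\nu|z|^\alpha}|\hat\phi(z)|^2\,dz\,dr\ne0.$$

**Part 4.** Put
$$M(s)=\mathrm Eu_s(0)^2,\quad M_\varepsilon(s)=\mathrm EU_s(0)^2,\quad\eta(r)=|p_r(0,\cdot)|_2^2,\quad\eta_\varepsilon(r)=|q_r(0,\cdot)|_2^2.$$
With $*$ denoting convolution in time, $M=1+\eta*M$ and $M_\varepsilon=1+\eta_\varepsilon*M_\varepsilon$. The function $M$ is continuous and increasing, with $M(0)=1$. Also $\eta_\varepsilon\to\eta$ pointwise, and $\eta_\varepsilon\le C\eta$.

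Let $K_\varepsilon(s)=\int_0^s(\eta-\eta_\varepsilon)\,dr$. By scaling,
$$\varepsilon^{1-\alpha}K_\varepsilon(s)=\frac1{2\pi}\int_{\mathbb R}\int_0^{s/\varepsilon^\alpha}\big(e^{-2r\nu|z|^\alpha}-1_{|z|\le\pi}\,e^{-2r\psi(z)}\big)\,dr\,dz.$$
For fixed $z$, the integrand has one sign. The integral defining $c_*$ converges absolutely, because $a>\alpha-1$. Therefore $\varepsilon^{1-\alpha}K_\varepsilon(s)$ is uniformly bounded and tends to $c_*/(4\pi)$ for each $s>0$.

Integration by parts gives
$$(M-M_\varepsilon)(s)=K_\varepsilon(s)+\int_0^sK_\varepsilon(s-r)\,dM(r)+\big(\eta_\varepsilon*(M-M_\varepsilon)\big)(s).$$
Iterate this identity and apply dominated convergence. We obtain, boundedly on $(0,t]$,
$$\varepsilon^{1-\alpha}(M-M_\varepsilon)\longrightarrow\frac{c_*}{4\pi}\widetilde M,\qquad\widetilde M=\sum_{n\ge0}\eta^{*n}*M\ge1.$$

The two variances are
$$\int_0^t|P_{t-s}\phi|_2^2\,M(s)\,ds\qquad\text{and}\qquad\int_0^t|Q_{t-s}\phi|_2^2\,M_\varepsilon(s)\,ds.$$
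The expression (25) is $O(\varepsilon^{a\wedge2})=o(\varepsilon^{\alpha-1})$. So $\varepsilon^{1-\alpha}$ times the difference of the variances tends to
$$\frac{c_*}{4\pi}\int_0^t|P_{t-s}\phi|_2^2\,\widetilde M(s)\,ds\ne0.$$

**Existence of the walks.** Let $w(z)=|2\sin(z/2)|$. The Fourier coefficients of $w^s$ are given by the classical formula
$$c_j(s)=\frac{(-1)^j\,\Gamma(s+1)}{\Gamma(s/2+j+1)\,\Gamma(s/2-j+1)}=O(|j|^{-1-s}).$$
Their signs are as follows.

* For $0<s<2$ and $j\neq0$, $c_j(s)$ is negative and of exact order $|j|^{-1-s}$.
* For $s=2$, $c_{\pm1}=-1$ and $c_j=0$ for $|j|\ge2$.
* For $2<s\le4$ and $|j|\ge2$, $c_j(s)\ge0$.

Let $0<a\le2$ and let $\vartheta>0$ be small. Then all Fourier coefficients of $w^\alpha-\vartheta w^{\alpha+a}$ with $j\ne0$ are nonpositive, and those with $j=\pm1$ are negative. This function also vanishes at $0$. So for a suitable $\nu>0$,
$$\psi=\nu\,(w^\alpha-\vartheta w^{\alpha+a})$$
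equals $1-\hat\mu$ for a symmetric probability measure $\mu$, and (A) holds.

If $a<2$, then $\nu'=-\nu\vartheta\neq0$, as required in part 3. If $a=2$, then $\nu c_*$ is strictly decreasing in $\vartheta$. It therefore vanishes for at most one $\vartheta$, which gives the walks required in part 4. ∎
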